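\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\ubar}{\bar{\mathbf{u}}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bbf}{\mathbf{f}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\bPsi}{\boldsymbol{\Psi}}
\newcommand{\Acal}{{\mathcal A}}
\newcommand{\Ccal}{{\mathcal C}}
\newcommand{\Kcal}{{\mathcal K}}
\newcommand{\Lcal}{{\mathcal L}}
\newcommand{\Ocal}{{\mathcal O}}
\newcommand{\Rcal}{{\mathcal R}}
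\newcommand{\Xcal}{{\mathcal X}}
\newcommand{\sfE}{{\mathsf E}}
\newcommand{\sfR}{{\mathsf R}}
\newcommand{\rd}{{\mathrm d}}
\newcommand{\rw}{{\mathrm w}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\numberwithin{equation}{section}

\title[Strong convergence and energy concentration for the 3D NSE]
{Energy concentration and the range of strong convergence towards weak limit
sets and weak attractors of the 3D Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Leray-Hopf weak solutions of the three-dimensional Navier-Stokes equations
  are studied with no-slip or periodic boundary conditions. For all steady
  forces, and for all normal time-dependent forces, the weak $\omega$-limit
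  sets and the weak global attractor are shown to be compact and strongly
  attracting in $L^p$ for every $p<2$, with no regularity hypothesis. They have
  both properties for $p=2$ if and only if their energy densities are uniformly
  integrable. For time-dependent forces the case $p=2$ is shown to fail. A
  Leray-Hopf solution is constructed, with force in $L^q_tH^{-1}_x$ for some
  $q>2$, which concentrates all of its kinetic energy at one point and violates
  the energy equation. It yields a normal force whose weak global attractor is
  a closed curve of smooth fields and attracts no solution strongly in $L^2$.
  Every steady force is also a limit, in $L^2_{\rm loc}H^{-1}$, of
  time-periodic forces with noncompact attractors. The case $p=2$ with a
  steady force is left open.
\end{abstract}

\maketitle

\section{Introduction}

The trajectories of a dissipative evolution equation are expected to
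accumulate on compact subsets of the energy space. For the three-dimensional
Navier-Stokes equations (3D NSE) this is known in the weak topology of the
space $H$ of finite-energy velocity fields. Each Leray-Hopf weak solution has
a weak $\omega$-limit set, and all these sets lie in the weak global attractor
of Foias and Temam \cite{foiastemam}.

The results on strong attraction are conditional. Ball \cite{ball} assumed
that all weak solutions are continuous in $H$. Rosa \cite{rosa} showed, for
steady forces, that it is enough for the limit solutions to satisfy the energy
equation. In particular, it is enough for the limit set to be bounded in the
space $V$ of fields with finite enstrophy. The hypothesis was reduced to the
continuity in $H$ of the limit solutions by Cheskidov and Foias
\cite{cheskidovfoias} and in the journal version of \cite{rosa}; see also
\cite{cheskidov}. Cheskidov and Lu \cite{cheskidovlu} extended this criterion
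to the time-dependent forces which are \emph{normal} in
$L^2_{\rm loc}(\RR;V')$ (see \eqref{normal}).

Whether these hypotheses can fail is part of the problem of the energy
equation for Leray-Hopf solutions. The closest counterexample that we know of
is due to Cheskidov and Luo \cite{cheskidovluo}. Their solution has a jump in
the energy and a force in $L^{2-\eps}_tH^{-1}_x$. As they point out, this
misses the class $L^2_tH^{-1}_x$ of the Leray-Hopf theory. The singular
solutions of Galdi and Gazzola \cite{galdigazzola} satisfy the energy
equation. In the recent blow-up with a smooth force \cite{openai,leiren}, the
energy of the collapsing core tends to zero; see the discussion in
\cite{petrilloglimm}.

Our aim is to find the exponents $p$ for which strong attraction in $L^p$
holds with no hypothesis on the solutions. In the class of normal forces the
answer is exactly $p<2$. For such $p$, the weak limit sets and the weak global
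attractor are always compact and attracting in $L^p$ (Theorem \ref{thmLp}).
Concentration is therefore the only obstruction in $H$. Boundedness in $V$ can
be replaced by boundedness in any $L^p$ with $p>2$, or by uniform
integrability of the energy densities, which is also necessary for compactness
(Theorem \ref{thmUI}). Both results cover the steady forces of \cite{rosa}.

We then show that concentration does occur. We construct a Leray-Hopf
solution, with force in $L^q(\RR;V')$ for some $q>2$, which is smooth up to a
time $T$ and whose energy density tends to a Dirac mass as $t\uparrow T$
(Theorem \ref{thmjump}). From it we obtain a normal force for which no
solution converges strongly in $H$ to its weak $\omega$-limit set or to the
weak global attractor, although these sets consist of smooth fields (Theorem
\ref{thmnoattraction}). We also obtain noncompact attractors for small
time-periodic perturbations of any steady force (Theorem \ref{thmperiodic}).

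The forces in these examples depend on time, and we do not obtain forces which
are bounded in time with values in $V'$. We do not decide whether the weak
global attractor of every \emph{steady} force attracts strongly in $H$.

The singular solution has two parts. The first is a slender axisymmetric
vortex which shrinks to a point while keeping its energy. It solves the Euler
equations up to a stress $\btau$ acting on the cylinders around its axis. The
vortex moves rigidly in each cross section, except in two thin layers. Across
the main layer its velocity follows a circular arc, chosen so that $\btau$ is
almost orthogonal to the shear and does almost no work. The second part is a
family of small cellular flows whose Reynolds stress is $\btau$. Thanks to the
orthogonality, these cells can be taken to be nearly steady in the shear, and
very little force is needed to maintain them. This is what takes the force
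beyond the exponent $2$.

Several ingredients come from elsewhere. The cancellation of a stress by fast
oscillations is the basic step of convex integration \cite{dls}, and the
correction of a singular background by oscillatory pulses is the scheme of
\cite{openai,leiren}. That flows of equal energy may be joined by means of
small forces is an idea of Shnirelman \cite{shnirelman}. The balance between
swirl and axial flow in our vortex is the one found in the thin steady rings of
Gavrilov \cite{gavrilov}. Planar flows carrying a passive third component were
used for anomalous dissipation in \cite{bruedelellis}.

\section{Preliminaries}

We refer to \cite{temam,chepyzhovvishik} for the classical facts below. The
domain $\Omega$ is either a smooth bounded domain in $\RR^3$, with the no-slip
condition, or a periodic box, with zero-mean fields. The spaces $H$ and $V$
are the closures of the smooth divergence-free test fields in $L^2$ and $H^1$.
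We write $\|\cdot\|_p$ for the $L^p$ norm, $\|\bu\|_V=\|\nabla\bu\|_2$, and
$|\cdot|$ for the Euclidean norm. The space $H$ with its weak topology is
$H_\rw$. The equations read
\begin{equation}\label{nse}
  \frac{\rd\bu}{\rd t}+\nu A\bu+B(\bu,\bu)=\bbf,
\end{equation}
where $\nu>0$, $A=-P_{\rm LH}\Delta$ is the Stokes operator, with first
eigenvalue $\lambda_1$, $P_{\rm LH}$ is the Leray-Helmholtz projector, and
$B(\bu,\bv)=P_{\rm LH}((\bu\cdot\nabla)\bv)$.

Let $\bbf\in L^2_{\rm loc}(\RR;V')$. A \emph{(Leray-Hopf) weak solution} on an
interval $I$ is a function $\bu\in C(I;H_\rw)\cap L^2_{\rm loc}(I;V)$ which
satisfies \eqref{nse} and
\begin{equation}\label{energyinequality}
  \frac12\frac{\rd}{\rd t}\|\bu\|_2^2+\nu\|\bu\|_V^2\le\langle\bbf,\bu\rangle
\end{equation}
in the sense of distributions. If $I$ contains its left endpoint, $\bu$ is
also required to be continuous in $H$ there. The \emph{energy equation} is
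\eqref{energyinequality} with equality.

A force is \emph{normal} \cite{luwuzhong} if
\begin{equation}\label{normal}
  m_\bbf(\delta)=\sup_{t\in\RR}\int_t^{t+\delta}\|\bbf(s)\|_{V'}^2\,\rd s
  \longrightarrow0\qquad\text{as }\delta\to0.
\end{equation}
Steady forces and time-periodic forces in $L^2_{\rm loc}(\RR;V')$ are normal.
So are forces bounded in $L^q(t,t+1;V')$ uniformly in $t$, for some $q>2$.

Let $\bbf$ be normal and let $\bu$ be a weak solution on $[0,\infty)$. For all
$t$ and almost all $t'<t$,
\begin{equation}\label{apriori}
  \|\bu(t)\|_2^2+\nu\int_{t'}^t\|\bu\|_V^2\,\rd s
  \le\|\bu(t')\|_2^2+\nu^{-1}m_\bbf(t-t').
\end{equation}
There is a radius $R_0$, independent of $\bu$, such that $\|\bu(t)\|_2\le R_0$
after a time which depends only on a bound for $\|\bu(0)\|_2$. From then on
$\rd\bu/\rd t$ is uniformly bounded in $L^{4/3}(t,t+1;V')$, so that
\begin{equation}\label{equicontinuity}
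  \|\bu(t)-\bu(t')\|_{V'}\le C|t-t'|^{1/4},\qquad |t-t'|\le1 .
\end{equation}

We use the following consequence of the $L^p$ theory of the Stokes operator
\cite{giga81,giga85}, which in the periodic case is a heat kernel estimate:
\begin{equation}\label{stokes}
  \|\nabla e^{-tA}P_{\rm LH}\bphi\|_6\le Ct^{-1/2}\|\bphi\|_6,\qquad t>0 .
\end{equation}

For a field $\bg$ on $\RR^3$, let $\|\bg\|_{-1}$ be the supremum of
$\int\bg\cdot\bphi$ over all $\bphi\in C_c^\infty(\RR^3)^3$ with
$\|\nabla\bphi\|_2\le1$. If $\bg$ is supported in a fixed ball
$\Ocal\Subset\Omega$, then $\|\bg\|_{V'}\le C\|\bg\|_{-1}$. Cylindrical
coordinates are denoted by $(r,\theta,z)$, with frame
$(\be_r,\be_\theta,\be_z)$.

\begin{lem}\label{lemcylinder}
  If $\bg$ is supported in $\{r\le R,\ |z|\le Z\}$ and $Z\ge2R$, then
  $\|\bg\|_{-1}^2\le CR^2\log(Z/R)\|\bg\|_2^2$.
\end{lem}

\begin{proof}
Fix $\theta$ and $|z|\le Z$. For $r\le R$ and $Z\le r'\le2Z$,
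\[ |\bphi(r)|^2\le2|\bphi(r')|^2
   +2\log(2Z/r)\int_0^\infty|\partial_r\bphi(s)|^2s\,\rd s . \]
Integrate over the cylinder and average in $r'$ with respect to $\rd r'/r'$.
The first term contributes at most $CR^2\int|\bphi|^2|\bx|^{-2}\rd\bx$, which
Hardy's inequality bounds by $CR^2\|\nabla\bphi\|_2^2$. The second contributes
at most $CR^2\log(Z/R)\|\nabla\bphi\|_2^2$. The lemma follows by duality.
\end{proof}

\section{Weak limit sets and the weak global attractor}

Let $\bbf$ be normal. The weak $\omega$-limit set of a weak solution $\bu$ on
$[0,\infty)$ is
\[ \omega_\rw(\bu)=\{\bv_0\in H;\ \bu(t_n)\rightharpoonup\bv_0
   \text{ for some }t_n\to\infty\}. \]
The \emph{weak global attractor} $\Acal_\rw$ is the weak closure of the set of
all weak limits of sequences $\bu_n(t_n)$, where $t_n\to\infty$ and the
$\bu_n$ are weak solutions on $[0,\infty)$ with $\sup_n\|\bu_n(0)\|_2<\infty$.

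Both sets are nonempty and weakly compact, and
$\omega_\rw(\bu)\subset\Acal_\rw$. The ball of radius $R_0$ is compact and
metrizable in $H_\rw$. Hence $\omega_\rw(\bu)$ attracts $\bu$ in $H_\rw$, and
$\Acal_\rw$ is the smallest weakly closed set which attracts all weak
solutions on $[0,\infty)$ in $H_\rw$, uniformly for bounded initial data.
Attraction by $\Acal_\rw$ is always meant in this uniform sense.

For a steady force in $H$, the set $\Acal_\rw$ is the attractor of Foias and
Temam (see \cite[Section 3]{rosa}). For a time-dependent force one may also
ask for uniformity in the initial time. This leads to the uniform attractor of
\cite{cheskidovlu}, which contains $\Acal_\rw$. Our statements of
noncompactness therefore apply to that set as well. Our statement on the
failure of attraction concerns only $\omega_\rw(\bu)$ and $\Acal_\rw$.

\section{Strong convergence in $L^p$ for $p<2$ and a criterion for $p=2$}

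In this section $\bbf$ is any normal force. Let $\Xcal$ be the set of all
values $\bu(t)$, $t\ge1$, of weak solutions on $[0,\infty)$ such that
$\|\bu\|_2\le R_0$ on $[t-1,t]$.

\begin{lem}\label{lemcompact}
  The set $\Xcal$ is precompact in $L^p(\Omega)^3$ for $1\le p<2$.
\end{lem}

\begin{proof}
For $\bu(t)\in\Xcal$ and $0<\delta<1/2$, Duhamel's formula gives
\[ \bu(t)=e^{-\nu\delta A}\bu(t-\delta)
   +\int_{t-\delta}^te^{-\nu(t-s)A}\bbf\,\rd s
   -\int_{t-\delta}^te^{-\nu(t-s)A}B(\bu,\bu)\,\rd s . \]
The first term lies in a compact subset of $H$ which depends only on $\delta$.
The second has norm at most $(m_\bbf(\delta)/\nu)^{1/2}$ in $H$, by the energy
estimate for the Stokes problem. For the third, note that
$\|\bu\otimes\bu\|_{6/5}\le C\|\bu\|_2^{3/2}\|\bu\|_V^{1/2}$. By duality,
\eqref{stokes} and \eqref{apriori}, its norm in $L^{6/5}$ is at most
\[ C\int_{t-\delta}^t(t-s)^{-1/2}\|\bu\|_V^{1/2}\rd s
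   \le C\delta^{1/4}\Big(\int_{t-\delta}^t\|\bu\|_V^2\,\rd s\Big)^{1/4}
   \le C\delta^{1/4}. \]
Thus $\Xcal$ is totally bounded in $L^{6/5}$. It is also bounded in $L^2$, and
H\"older's inequality gives the result for all $p<2$.
\end{proof}

\begin{thm}\label{thmLp}
  Let $\bbf$ be normal, for instance steady, and let $1\le p<2$. For every
  weak solution $\bu$ on $[0,\infty)$, the set $\omega_\rw(\bu)$ is compact in
  $L^p$ and attracts $\bu$ in the norm of $L^p$. The set $\Acal_\rw$ is compact
  in $L^p$ and attracts all weak solutions in the norm of $L^p$, uniformly for
  initial data bounded in $H$.
\end{thm}

\begin{proof}
The closure $\overline\Xcal$ of $\Xcal$ in $L^p$ is compact in $L^p$ and is a
bounded subset of $H$. Its inclusion in $H_\rw$ is continuous and injective.
Hence $\overline\Xcal$ is weakly compact, and the two topologies agree on it.
Solutions enter $\Xcal$ after a time which is uniform for bounded data. So
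$\overline\Xcal$ contains $\omega_\rw(\bu)$ and $\Acal_\rw$, and weak
compactness and weak attraction become compactness and attraction in $L^p$.
\end{proof}

\begin{thm}\label{thmUI}
  Let $\bbf$ be normal, and let $\Kcal$ be either $\omega_\rw(\bu)$ or
  $\Acal_\rw$. Then $\Kcal$ is compact and attracting in the strong topology
  of $H$ if and only if $\{|\bv_0|^2;\ \bv_0\in\Kcal\}$ is uniformly integrable
  on $\Omega$. This holds, in particular, if $\Kcal$ is bounded in $L^p$ for
  some $p>2$.
\end{thm}

\begin{proof}
By Theorem \ref{thmLp} and Vitali's theorem, uniform integrability is
equivalent to the compactness of $\Kcal$ in $H$. That compactness implies
attraction follows as in \cite{rosa,cheskidovfoias,cheskidovlu}, and we recall
the argument.

Let $\bu_n(t_n)\rightharpoonup\bv_0$ be as in the definition of $\Kcal$, with
$\bu_n=\bu$ in the first case. It suffices to show that
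$\limsup\|\bu_n(t_n)\|_2\le\|\bv_0\|_2$, and we may assume that these norms
converge. Fix $0<\delta<1$. By \eqref{apriori} there are times
$s_n\in(t_n-\delta,t_n)$ which are allowed as $t'$ in \eqref{apriori} and for
which $\|\bu_n(s_n)\|_V$ is bounded. A subsequence of $\bu_n(s_n)$ converges
in $H$ to some $\bv_\delta\in\Kcal$, and
\[ \lim_n\|\bu_n(t_n)\|_2^2\le\|\bv_\delta\|_2^2+\nu^{-1}m_\bbf(\delta). \]
By \eqref{equicontinuity}, $\bv_\delta\to\bv_0$ in $V'$ as $\delta\to0$. Since
$\Kcal$ is compact, this convergence holds in $H$, and the claim follows.
\end{proof}

\section{A collapsing vortex which keeps its energy}\label{secvortex}

We now begin the construction of the counterexamples, working in $\RR^3$. Fix
a smooth nonincreasing function $\vartheta$, equal to $1$ on $(-\infty,1]$ and
to $0$ on $[2,\infty)$. We use a large integer $M$, a number $\eta_0>0$ which
is small depending on $M$, and a parameter $0\le\eps\le\eta_0/8$. The value
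$\eps=0$ gives the singular solution. The values $\eps>0$ give smooth
approximations of it.

Let $N=3M+3$. For $\eps<\eta\le\eta_0$ set $\Lambda=\log(1/\eta)$, and define
a length, a thickness and a speed by
\begin{equation}\label{scales}
  \ell=\eta^{2M+3},\qquad d=\eta^N-\eps^N\vartheta(\eta/\eps),\qquad
  U=d^{-1}\ell^{-1/2},
\end{equation}
where $d=\eta^N$ if $\eps=0$. Let $\eta=\eta(t)$ be determined by
\[ \dot\ell=-U/3,\qquad\eta(0)=\eta_0 . \]
Then $\eta$ decreases to $\eps$ in a time which is bounded uniformly in
$\eps$. For $\eps=0$ we call this time $T$. Define $k$ by
$-\dot d/d=kU/\ell$, so that $k=\eta\,\partial_\eta d/(3(2M+3)d)$. Since
$N\eta^N\le\eta\,\partial_\eta d\le C\eta^N$, we have $k\ge1/3$, and the rate
$kU/\ell$ is comparable to $\eta^MU/d$. Each time derivative of $\eta$,
$\ell$, $d$, $U$ or $k$ costs at most a constant times this rate.

Let $t_n$ be given by $d(t_n)=2^{-n}d(0)$, and call $[t_n,t_{n+1}]$ the $n$-th
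\emph{stage}. During a stage $\eta$ and $\ell$ change by a factor at most $2$.
If $\eps>0$ we stop at the first index $n_\eps$ with
$d(t_{n_\eps})\le\eps^{N+M}$. For a given $n$ we put
\[ \eta_n=\eta(t_n),\qquad L=\eta_n^{-M},\qquad Z=\ell(t_n)/d(t_n). \]
Then $L\le Z\le CL^2$. \emph{Stage units} are those in which lengths are
measured in $d(t_n)$, velocities in $U(t_n)$, and times in $d(t_n)/U(t_n)$.
The Euler equations keep their form in these units. Moreover $d$ and $U$
become comparable to $1$, $\ell$ to $Z$, the rate $kU/\ell$ to $1/L$, and the
duration of the stage to $L$.

Multiplicative constants may depend on $M$, $\nu$ and the domain, but not on
$\eps$ or $n$. We write $X\lesssim X'$ for $X\le C\Lambda^CX'$. The letter $K$
denotes a quantity $C\eta_n^{-C'}$, which may change from line to line and
whose \emph{exponent $C'$ does not depend on $M$}. Thus any fixed negative
power of $L$ absorbs $K$ when $M$ is large. This is used finitely many times,
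and it determines $M$.

We first describe the cross section of the vortex. Let $\alpha$ be a complex
number with $|\alpha|=1$ and $\re\alpha+\im\alpha\ge0$. The curve
\[ \gamma(\sigma)=\frac{\sigma}{\sigma+\alpha(1-\sigma)},\qquad0\le\sigma\le1, \]
is a circular arc, or a segment, from $0$ to $1$. Its denominator is bounded
away from zero uniformly in $\alpha$. We have
$\gamma'=\alpha(\sigma+\alpha(1-\sigma))^{-2}$, so that $|\gamma'|\ge1$ and
\begin{equation}\label{arc}
  \alpha\gamma+\bar\alpha(1-\gamma)=|\sigma+\alpha(1-\sigma)|^2\,\gamma' .
\end{equation}
For $s\ge0$ let $\Gamma(s)=(2+i)\,\gamma\big(\vartheta((s-1)/\eta)\big)$ and
\begin{gather*}
  F(s)=\im\Gamma(s)-\beta\,\vartheta\Big(\frac{s-\eta^{-1}}{\eta}\Big),\qquad
  G(s)=\kappa s\re\Gamma(s),\\
  \Pi(s)=-\int_s^\infty G^2\,\frac{\rd s'}{s'} .
\end{gather*}
The numbers $\beta$ and $\kappa>0$ depend on $(\eta,\alpha)$ and are fixed by
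\begin{equation}\label{balance}
  \int_0^\infty Fs\,\rd s=0,\qquad
  \int_0^\infty F^2s\,\rd s=\frac12\int_0^\infty G^2s\,\rd s .
\end{equation}
Since $\Gamma=2+i$ for $s\le1+\eta$ and $\Gamma=0$ for $s\ge1+2\eta$, we find
$\beta=\eta^2(1+O(\eta))$ and $\kappa=1+O(\eta)$. The functions $F$ and $G/s$
are locally constant outside the layers
\[ \Lcal_1=\{|s-1|\le3\eta\},\qquad\Lcal_2=\{|s-\eta^{-1}|\le3\eta\}. \]

We need the moments
\[ (I_1,I_2,I_3,I_4)(s)=\int_0^s\big(Fs',\ (F^2+\Pi)s',\ Gs'^2,\ FGs'^2\big)\,
   \rd s'. \]
Because $\int_0^\infty\Pi s\,\rd s=-\frac12\int_0^\infty G^2s\,\rd s$,
\eqref{balance} says that $I_1=I_2=0$ beyond $\Lcal_2$. Let $\partial_*$ stand
for $\eta\partial_\eta$ or for the derivative in $\arg\alpha$, at fixed $s$.
Then $\partial_*\Gamma$ is bounded and supported in $\Lcal_1$, and
$\partial_*\vartheta((s-\eta^{-1})/\eta)$ is $O(\eta^{-2})$ and supported in
$\Lcal_2$. It follows that $\partial_*\beta=O(\eta^2)$,
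$\partial_*\kappa=O(\eta)$, and
\begin{equation}\label{moments}
  |I_j|+|\partial_*I_j|\le
  \begin{cases}C\min(s^2,1),&j=1,2,\\ C\min(s^4,1),&j=3,4.\end{cases}
\end{equation}
For $s\le1$ we have $F=1$, $G=2s$ and $\Pi=-2(1-s^2)$, up to $O(\eta)$. Hence,
on $\Lcal_1$,
\begin{equation}\label{momentsfront}
  \begin{gathered}
  (I_1,I_2,I_3,I_4)=(\tfrac12,0,\tfrac12,\tfrac12)+O(\eta),\qquad
  \partial_*I_j=O(\eta),\\
  \Pi=O(\eta),\qquad G+iF=\Gamma+O(\eta).
  \end{gathered}
\end{equation}

Now let $\xi=z/\ell$ and $\rho=\xi\tanh\xi$, and set
\begin{gather*}
  h=\frac{d}{\cosh\xi},\qquad Y=-U\xi\,\vartheta(|\xi|/\Lambda),\qquad
  s=\frac rh,\\
  \alpha=\frac{\alpha_0}{|\alpha_0|},\qquad
  \alpha_0=\Big(\frac\rho3-\frac14\Big)+i\Big(\frac k2+\frac14-\frac\rho3\Big).
\end{gather*}
This $\alpha$ is admissible, since $\re\alpha_0+\im\alpha_0=k/2$. The vortex
is the field $\ubar=u_r\be_r+u_\theta\be_\theta+u_z\be_z$, with pressure
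$\bar p$, given by
\[ u_\theta=YG(s),\quad u_z=YF(s),\quad
   u_r=-\frac1r\,\partial_z\int_0^ru_zr'\rd r',\quad\bar p=Y^2\Pi(s). \]
It is divergence free. It is smooth, because $u_r/r$, $u_\theta/r$ and $u_z$
do not depend on $r$ near the axis. Its angular velocity and its shear are
\[ \varpi=u_\theta/r,\qquad
   \bS=r\,\partial_r\varpi\,\be_\theta+\partial_ru_z\,\be_z . \]
In stage units, $\ubar$ and $\bar p$ are supported in the cylinder
\[ \Ccal=\{r\le R,\ |z|\le4Z\log(1/\eta_n)\},\qquad R=4/\eta_n , \]
on which $1/K\le h\le1$.

\begin{lem}\label{lemvortex}
  On each stage, in stage units, there is an axisymmetric field
  $\btau=\tau_\theta\be_\theta+\tau_z\be_z$, vanishing for $|\xi|\ge2\Lambda$,
  such that
  \begin{equation}\label{meaneq}
    \partial_t\ubar+\dv(\ubar\otimes\ubar+\be_r\otimes\btau+\btau\otimes\be_r)
    +\nabla\bar p=\br_0,\qquad|\br_0|\le KL^{-2}\one_\Ccal,
  \end{equation}
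  and the following properties hold.
  \begin{itemize}
  \item[(i)] The functions $\varpi$, $u_z$, $Zu_r/r$, $L\tau_\theta$ and
    $L\tau_z$ are bounded by $K$. So are their derivatives of any fixed order
    with respect to $\partial_r$, $Z\partial_z$ and $L\partial_t$.
  \item[(ii)] $|\varpi|\lesssim h^{-1}\one_{s\le2}$ and
    $|\bS|\lesssim h^{-1}(\eta^{-1}\one_{\Lcal_1}+\eta\one_{\Lcal_2})$.
  \item[(iii)] $|\btau|\lesssim L^{-1}h\min(s,1/s)$ everywhere, and
    $|\btau|\lesssim L^{-1}r^{-2}$ for $r\ge R$.
  \item[(iv)] $|\btau\cdot\bS|\lesssim\eta L^{-1}|\bS|$.
  \end{itemize}
\end{lem}

\begin{proof}
Define $\btau$ by integrating from $r=0$ the equations
\begin{align*}
  \partial_tu_z+r^{-1}\partial_r\big(r(u_ru_z+\tau_z)\big)
    +\partial_z(u_z^2+\bar p)&=0,\\
  \partial_tu_\theta+r^{-2}\partial_r\big(r^2(u_ru_\theta+\tau_\theta)\big)
    +\partial_z(u_zu_\theta)&=0 .
\end{align*}
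Since $\partial_r\bar p=u_\theta^2/r$, the identity in \eqref{meaneq} holds
with
\[ \br_0=\big((\partial_t+u_r\partial_r+u_z\partial_z)u_r
   +\partial_z\tau_z\big)\be_r . \]
Let $\hat\partial_t$ and $\hat\partial_z$ denote derivatives at fixed $s$, and
put $J=hh_ts^2+\hat\partial_z(Yh^2I_1)$. Using
$ru_r=-\hat\partial_z(Yh^2I_1)+Yhh_zs^2F$, we obtain
\begin{equation}\label{tauformula}
  \begin{aligned}
  r\tau_z&=-\hat\partial_t(Yh^2I_1)-\hat\partial_z(Y^2h^2I_2)
     +Y^2hh_zs^2\Pi+YFJ,\\
  r^2\tau_\theta&=-\hat\partial_t(Yh^3I_3)-\hat\partial_z(Y^2h^3I_4)+rYGJ .
  \end{aligned}
\end{equation}
In particular $\tau_z=0$ beyond $\Lcal_2$.

We have $|Y|\lesssim1$. The derivatives of any fixed positive order of $Y$,
$\log h$, $\log\eta$ and $\alpha$ with respect to $Z\partial_z$ and
$L\partial_t$ are also $\lesssim1$; for $\alpha$ this uses $|\alpha_0|\ge k/3$.
The derivatives of the profiles in $(s,\eta,\alpha)$ are bounded by powers of
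$1/\eta$ which do not depend on $M$. This gives (i) and the bound on $\br_0$.
Property (ii) is read off from the profiles. From \eqref{moments},
\eqref{tauformula} and $s^2|F|\le C\min(s^2,1)$ we get
\[ |\tau_z|\lesssim L^{-1}h\min(s,s^{-1}),\qquad
   |\tau_\theta|\lesssim L^{-1}h\min(s^2,s^{-2}), \]
and (iii) follows.

It remains to prove (iv), which is trivial outside the two layers. On
$\Lcal_2$, and wherever $|\xi|\ge\Lambda$, (iii) gives
$|\btau|\lesssim\eta/L$. So consider a point of $\Lcal_1$ with
$|\xi|<\Lambda$. There
\[ Y_t=\frac U\ell\Big(k+\frac12\Big)Y,\quad
   h_t=-\frac U\ell\Big(k+\frac\rho3\Big)h,\quad
   Y_z=-\frac U\ell,\quad Yh_z=\frac U\ell\rho h . \]
Insert these and \eqref{momentsfront} in \eqref{tauformula}. Up to an error
$\lesssim\eta/L$,
\begin{align*}
  \tau_\theta+i\tau_z
  &=\frac Yh\Big(hh_t+\frac{(Yh^2)_z}2\Big)\Gamma
    -\frac{(Yh^3)_t+(Y^2h^3)_z}{2h^2}-i\,\frac{(Yh^2)_t}{2h}\\
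  &=\frac{UYh}{\ell}\Big\{\Big(\frac{2\rho}3-k-\frac12\Big)\Gamma
    +\Big(k+\frac34-\rho\Big)+i\Big(\frac k2-\frac14+\frac\rho3\Big)\Big\}\\
  &=\frac{UYh}{\ell}\,i(2+i)\big(\alpha_0\gamma+\bar\alpha_0(1-\gamma)\big).
\end{align*}
By \eqref{arc}, the last expression is a real multiple of $i(2+i)\gamma'$. On
the other hand,
\[ S_\theta+iS_z=\frac{Y}{\eta h}\,\vartheta'\Big(\frac{s-1}\eta\Big)
   \big((2+i)\gamma'+O(\eta)\big). \]
The two leading terms are orthogonal as plane vectors. Since $|\gamma'|\ge1$
and $|\btau|\lesssim1/L$, this proves (iv).
\end{proof}

In the original units $U^2d^2\ell=1$, and $u_r$ contributes at most $KL^{-2}$
to $\|\ubar\|_2^2$. Therefore, as $\eta\to0$ and uniformly in $\eps$,
\begin{equation}\label{energylimit}
  \|\ubar\|_2^2\longrightarrow
  E_*=2\pi\cdot\frac32\int_\RR\frac{\xi^2\,\rd\xi}{\cosh^2\xi}=\frac{\pi^3}2 .
\end{equation}

\section{Realization of the stress by cellular flows}

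We next remove $\btau$ from \eqref{meaneq}. The building block is a steady
planar flow together with a scalar which it leaves invariant. Brackets
$\langle\cdot\rangle$ denote the mean over $y\in\TT^2=(\RR/2\pi\ZZ)^2$.

\begin{lem}\label{lemcell}
  There are smooth functions $\psi$, $\phi$, $\chi$ on $\TT^2$, with zero mean,
  such that $\bb=(b_1,b_2)=(\partial_2\psi,-\partial_1\psi)$ satisfies
  \[ \bb\cdot\nabla\bb+\nabla\phi=0,\qquad\bb\cdot\nabla\chi=-b_1,\qquad
     \langle b_1b_2\rangle=1,\qquad\langle b_1\chi\rangle=0 . \]
\end{lem}

\begin{proof}
Let $\psi_0=\cos5y_1+\frac14\cos(3y_1-4y_2)$ and $\psi=(8/3)^{1/2}\psi_0$.
Then $\langle b_1b_2\rangle=1$. Since $\Delta\psi=-25\psi$, the field $\bb$ is
a steady Euler flow, whose pressure $\phi$ is $-\frac12(|\bb|^2+25\psi^2)$ up
to a constant.

Put $X=2\pi\vartheta(\psi_0+3/2)$ for $0\le y_1\le\pi/5$, and $X=2\pi$ for
$\pi/5\le y_1\le2\pi$. Extend $X$ by $X(y_1+2\pi,y_2)=X(y_1,y_2)+2\pi$. We
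have $\psi_0\ge3/4$ on $y_1=0$ and $\psi_0\le-3/4$ on $y_1=\pi/5$, so $X$ is
smooth. It is locally a function of $\psi$, so $\bb\cdot\nabla X=0$. Take
$\chi=X-y_1-\langle X-y_1\rangle$. Finally,
$\langle b_1\chi\rangle=-\langle\chi\,\bb\cdot\nabla\chi\rangle=0$.
\end{proof}

\begin{prop}\label{propstage}
  Let $M$ be large. On each stage, in stage units, there are a smooth
  divergence-free field $\bu$ and a smooth function $P$, both supported in
  $\Ccal$, with the following properties. They agree with $\ubar$ and $\bar p$
  near the two ends of the stage, and $|\bu-\ubar|\le KL^{-1/2}$. The residual
  $\Rcal=\partial_t\bu+\dv(\bu\otimes\bu)+\nabla P$ satisfies
  \begin{equation}\label{stageestimate}
    \int\|\Rcal\|_{-1}^2\,\rd t\lesssim\eta_n^{5/3}\frac ZL,\qquad
    \int\|\nabla\bu\|_2^2\,\rd t\lesssim\eta_n^{-4/3}LZ,
  \end{equation}
  where the integrals are over the stage. Moreover
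  $\|\Rcal\|_{-1}^2+\|\nabla\bu\|_2^2\le KZ$ at each time.
\end{prop}

\begin{proof}
Put $\mu=L^{-1/2}$.

\emph{Step 1: boxes and phases.} Consider the set of $(r,z,t)$ with
$r\ge\eta_n$, $\bx\in\Ccal$ and $t$ in the stage. Divide it into rectangular
boxes $Q$ whose side in $r$ is comparable to $\mu^{3/4}$ and whose sides in
$z$ and $t$ are comparable to $\mu^{-1/2}$. Each box is regarded as a ring in
space-time. Choose a product cutoff $\zeta=\zeta_Q(r,z,t)$, compactly
supported in the interior of $Q$, with $0\le\zeta\le1$, whose transitions
occupy a fraction $\mu^{1/8}$ of each side. Then $\{\zeta\ne1\}$ occupies a
fraction $O(\mu^{1/8})$ of $Q$. Each derivative of $\zeta$ in $r$ costs
$C\mu^{-7/8}$, and each derivative in $z$ or $t$ gains $C\mu^{3/8}$.

In this proof a subscript $0$ on $r$, $h$, $\varpi$, $u_z$, $\bS$ or $\btau$
denotes the value at the center of $Q$. Vectors are extended to $Q$ with
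constant cylindrical components. Let $\btau_Q$ be the component of $\btau_0$
orthogonal to $\bS_0$, with $\btau_Q=\btau_0$ if $\bS_0=0$. If $\btau_Q=0$ we
set $\bw_Q=0$. Otherwise let
\begin{gather*}
  \be_1=\be_r,\qquad\be_2=\btau_Q/|\btau_Q|=c_\theta\be_\theta+c_z\be_z,\qquad
  \be_3=\be_1\times\be_2,\\
  a=|\btau_Q|^{1/2},\qquad c=\bS_0\cdot\be_3-2\varpi_0c_z,\qquad
  \delta=\mu\,\eta_n^{2/3}(r_0+h_0).
\end{gather*}
Then $\bS_0$ is parallel to $\be_3$, and $a\le K\mu$, $|c|\le K$,
$\mu/K\le\delta\le K\mu$. Let $m$ be an integer nearest to
$r_0c_\theta/\delta$, and define the phases
\[ y_1=r/\delta,\qquad
   y_2=m(\theta-\varpi_0t)+c_z(z-u_{z,0}\,t)/\delta . \]

A \emph{symbol of order $\sigma$} is a smooth scalar or tensor function
$\Phi(\bx,t,y)$ on $Q\times\TT^2$ such that
\[ |\nabla_\bx^j\nabla_y^l\Phi|\le K\mu^{\sigma-7j/8} \]
for each fixed $j$ and $l$. We write $[\Phi]$ for its value at the phases
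above. The cutoff $\zeta$ and the vectors $\be_i$ have order $0$. By Lemma
\ref{lemvortex}(i), $\varpi-\varpi_0$ and $\bS-\bS_0$ have order $3/4$. We have
$\delta\nabla y_1=\be_1$, and
$\delta\nabla y_2-\be_2=(\delta m/r-c_\theta)\be_\theta$ has order $3/4$.

Let $D=\partial_t+\varpi\partial_\theta+u_z\partial_z$. Then $Dy_1=0$, and
\begin{equation}\label{phase}
  Dy_2=m(\varpi-\varpi_0)+c_z(u_z-u_{z,0})/\delta\quad\text{has order }1/2 .
\end{equation}
Indeed, $Dy_2$ vanishes at the center of $Q$, and its derivative in $r$ there
is $\be_2\cdot\bS_0/\delta+O(K)=O(K)$. Its higher derivatives are $O(K/\mu)$,
and its first derivatives in $z$ and $t$ are $O(K\mu)$. Taylor's formula gives
$|Dy_2|\le K\mu^{1/2}$ and $|\nabla Dy_2|\le K\mu^{-1/4}$, which proves
\eqref{phase}.

\emph{Step 2: oscillatory terms.} Let $\Phi$ be a vector symbol of order
$\sigma$ with $\langle\Phi\rangle=0$, vanishing outside the support of
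$\zeta$. We claim that $[\Phi]=\dv\sfE+\br$, where $\sfE$ and $\br$ are
supported in $Q$ and
\begin{equation}\label{inversediv}
  |\sfE|\le C\delta\sup_y|\Phi|+K\mu^{\sigma+9/8},\qquad
  |\br|\le K\mu^{\sigma+9/8}.
\end{equation}
The fields $X_i=\nabla y_i/|\nabla y_i|^2$ have order $1$ and length at most
$2\delta$, and they are dual to the orthogonal vectors $\nabla y_1$,
$\nabla y_2$. With $\Phi_i=\partial_{y_i}\Delta_y^{-1}\Phi$ we have
$|\Phi_i|\le C\sup_y|\Phi|$ and
\[ [\Phi]=\sum_i\dv[\Phi_i\otimes X_i]-\sum_i[\dv_\bx(\Phi_i\otimes X_i)]. \]
The last symbol has zero mean and order $\sigma+1/8$. Nine applications of
this identity prove the claim.

We call \emph{negligible} any term $\dv\sfE+\br$ with $\sfE$, $\br$ supported
in $Q$ and $|\sfE|+|\br|\le K\mu^{17/8}$. We write $\equiv$ for equality up to
negligible terms and gradients of smooth functions compactly supported in $Q$.
By \eqref{inversediv}, $[\Phi]\equiv0$ whenever $\Phi$ is as above with
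$\sigma\ge9/8$.

\emph{Step 3: the cellular flow in a box.} Write
$\chi=\partial_1\chi_2-\partial_2\chi_1$, with $\chi_1$, $\chi_2$ periodic and
of zero mean. Define
\[ \bw=\bw_Q=\curl\big[\delta\zeta\big(a\psi\,\be_3
     +c\delta(\chi_1\be_1+\chi_2\be_2)\big)\big]. \]
Then $\bw=[\zeta W+W']$, where
\[ W=a(b_1\be_1+b_2\be_2)+c\delta\chi\,\be_3 \]
has order $1$ and $W'$ has order $9/8$. Both have zero mean. The cylindrical
components of $\zeta W+W'$ are independent of $\theta$, and depend on $(z,t)$
only through $\zeta$ and its derivatives.

Consider the terms which are linear in $\bw$. Those containing $u_r$ are
negligible, since $|u_r||\bw|\le K\mu^3$. With $D$ acting on cylindrical
components, the others give
\begin{multline*}
  \partial_t\bw+\dv(\ubar\otimes\bw+\bw\otimes\ubar)\\
  \equiv D\bw+2\varpi\,\be_z\times\bw+w_r\bS
   +w_z\partial_z(u_\theta\be_\theta+u_z\be_z)+\bw\,\partial_zu_z .
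\end{multline*}
Every term on the right comes from a symbol of zero mean. By \eqref{phase} and
the bounds on $\zeta$, the first has order $11/8$. The last two have order
$3$. In the remaining two we may replace $\varpi$, $\bS$, $\bw$ by $\varpi_0$,
$\bS_0$, $[\zeta W]$, with an error of order $9/8$. Now
\[ \be_z\times(b_1\be_1+b_2\be_2)=-c_zb_1\be_3
   +(\be_z\cdot\be_3)(\partial_1\psi\,\be_1+\partial_2\psi\,\be_2), \]
and $[\zeta a(\partial_1\psi\,\be_1+\partial_2\psi\,\be_2)]
\equiv\nabla[\zeta a\delta\psi]\equiv0$. By the definition of $c$,
\begin{equation}\label{linear}
  \partial_t\bw+\dv(\ubar\otimes\bw+\bw\otimes\ubar)
  \equiv\big[\zeta ac\,b_1\be_3+2\zeta\varpi_0c\delta\chi\,\be_z\times\be_3\big].
\end{equation}

For the quadratic term, note that
$|\bw\otimes\bw-[\zeta^2W\otimes W]|\le K\mu^{17/8}$. The symbol
$\Sigma=W\otimes W-\langle W\otimes W\rangle+a^2\phi\,{\rm Id}$ has order $2$
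and zero mean. By Lemma \ref{lemcell},
\[ \partial_{y_1}(\Sigma\be_1)+\partial_{y_2}(\Sigma\be_2)
   =ac\delta\,(\bb\cdot\nabla\chi)\be_3=-ac\delta\,b_1\be_3 . \]
The other terms in $\dv[\zeta^2\Sigma]$ come from derivatives in $\bx$ or from
$\delta\nabla y_2-\be_2$. They have zero mean and order at least $9/8$. Hence
\begin{equation}\label{quadratic}
  \dv(\bw\otimes\bw)\equiv\dv\big(\zeta^2\langle W\otimes W\rangle\big)
   -[\zeta^2ac\,b_1\be_3].
\end{equation}
The terms containing $b_1\be_3$ in \eqref{linear} and \eqref{quadratic} cancel
where $\zeta=1$. Applying \eqref{inversediv} to what remains, we obtain
\begin{equation}\label{box}
  \begin{gathered}
  \partial_t\bw+\dv(\ubar\otimes\bw+\bw\otimes\ubar+\bw\otimes\bw)
   \equiv\dv\big(\zeta^2\langle W\otimes W\rangle+\sfE_Q\big),\\
  |\sfE_Q|\le\big(K\mu^2\one_{\zeta\ne1}+C|\varpi_0c|\delta^2\big)\one_Q .
  \end{gathered}
\end{equation}

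\emph{Step 4: the mean stress.} By the last two identities in Lemma
\ref{lemcell},
\[ \langle W\otimes W\rangle=\be_r\otimes\btau_Q+\btau_Q\otimes\be_r+\sfR, \]
where $\sfR$ is symmetric, has constant cylindrical components of size
$K\mu^2$, and satisfies $\sfR_{r\theta}=\sfR_{rz}=0$. Set
\[ P_Q=\zeta^2\sfR_{rr}
   -(\sfR_{rr}-\sfR_{\theta\theta})\int_r^\infty\zeta^2\,\frac{\rd r'}{r'} . \]
This function is smooth and supported in $\Ccal$, and
\[ \dv(\zeta^2\sfR)-\nabla P_Q
   =\partial_z(\zeta^2)(\sfR_{\theta z}\be_\theta+\sfR_{zz}\be_z)
    -\partial_zP_Q\,\be_z . \]
The boxes are disjoint, so the sum over $Q$ of the right-hand sides is bounded
by $K\mu^{19/8}$.

Let $\bu=\ubar+\sum_Q\bw_Q$ and $\btau^\sharp=\sum_Q\zeta_Q^2\btau_Q$.
Different $\bw_Q$ have disjoint supports. We add \eqref{meaneq} and
\eqref{box} and collect all gradients in $P$. This gives
\begin{equation}\label{residual}
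  \Rcal=\dv\Big(\be_r\otimes(\btau^\sharp-\btau)+(\btau^\sharp-\btau)\otimes\be_r
   +\sum_Q\sfE_Q+\sfE\Big)+\br,
\end{equation}
with $|\sfE|+|\br|\le K\mu^{17/8}\one_\Ccal$.

\emph{Step 5: estimates.} Within a box, $s$, $\eta^{-1}$, $\log r$ and
$\log h$ vary by at most $K\mu^{3/4}$. For $M$ large, the bounds (ii) and
(iii) of Lemma \ref{lemvortex} at the center may therefore be evaluated at any
point of the box, provided that each $\Lcal_j$ is replaced by the layer
$\Lcal_j'$ of twice its width. In a cross section $\{z={\rm const}\}$, the
areas of $\Lcal_1'$ and $\Lcal_2'$ are $O(\eta h^2)$ and $O(h^2)$.

On the boxes, (i) and (iv) of Lemma \ref{lemvortex} give
\[ |\btau^\sharp-\btau|\lesssim K\mu^2(\mu^{3/4}+\one_{\zeta\ne1})
   +\eta L^{-1}\one_{\Lcal_1'\cup\Lcal_2'}. \]
Off the boxes, (iii) gives $|\btau|\lesssim r/L$ for $r\le\eta_n$ and
$|\btau|\lesssim L^{-1}r^{-2}$ for $r\ge R$. So the square of each
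contribution which does not carry the factor $K$ has integral
$\lesssim\eta^2L^{-2}$ over a cross section. Next, (ii) and the choice of
$\delta$ give
\[ |\varpi_0c|\delta^2\lesssim
   L^{-1}\eta^{4/3}\big(\one_{s\le3}+\eta^{-1}\one_{\Lcal_1'}\big), \]
and the square of this has integral $\lesssim\eta^{5/3}L^{-2}$ over a cross
section. The range of $z$ has length $\lesssim Z$, and the stage lasts
$O(L)$. We use $\|\dv\sfE\|_{-1}\le\|\sfE\|_2$ for the divergence in
\eqref{residual} and Lemma \ref{lemcylinder} for $\br$. The result is
\[ \int\|\Rcal\|_{-1}^2\,\rd t
   \lesssim\big(\eta_n^{5/3}+K\mu^{1/8}\big)L^{-2}\cdot LZ . \]
Since $\mu^{1/8}=\eta_n^{M/16}$, this is the first bound in
\eqref{stageestimate} when $M$ is large.

Finally, $|\nabla\ubar|\le C(|\bS|+|\varpi|)+K/L$ and
$|\nabla\bw_Q|\le C(a/\delta+|c|)+K\mu^{1/8}$. By (ii), the squares of
$|\bS|$, $|\varpi|$ and $|c|$ have integrals $\lesssim\eta^{-1}$ over a cross
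section. By (iii), the integral of $a^2/\delta^2$ over a cross section is
\[ \lesssim\eta^{-4/3}h\int_0^\infty\frac{\min(s,1/s)}{(1+s)^2}\,s\,\rd s
   \lesssim\eta^{-4/3}. \]
This proves the second bound in \eqref{stageestimate}. The bounds at a fixed
time follow from the same pointwise estimates.
\end{proof}

\section{Failure of the energy equation and of the strong convergence in $H$}

Write $\ell_n=\ell(t_n)$. By \eqref{scales}, the passage from stage units to
the original units multiplies
\begin{equation}\label{conversion}
  \|\bu\|_2^2,\quad\int\|\nabla\bu\|_2^2\,\rd t,\quad\int\|\Rcal\|_{-1}^2\,\rd t
  \qquad\text{by}\qquad\frac1Z,\quad\frac{\ell_n^{1/2}}Z,\quad
  \frac{\ell_n^{-1/2}}Z,
\end{equation}
respectively. We have $\ell_n^{1/2}L=\eta_n^{3/2}$. The field $\bu$ of
Proposition \ref{propstage} solves the 3D NSE with the force
$\bg=\Rcal-\nu\Delta\bu$, and \eqref{stageestimate} becomes
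\begin{equation}\label{cost}
  \int_{t_n}^{t_{n+1}}\big(\|\nabla\bu\|_2^2+\|\bg\|_{-1}^2\big)\rd t
  \lesssim\eta_n^{3/2-4/3}+\eta_n^{5/3-3/2}\lesssim\eta_n^{1/6}.
\end{equation}

For $\eps>0$, the vortex at time $t_{n_\eps}$ is so slender that viscosity
removes it with almost no help from the force.

\begin{lem}\label{lemstop}
  Let $M$ be large and $\eps>0$ small. There is a smooth compactly supported
  solution of the 3D NSE which starts from $\ubar(t_{n_\eps})$ and vanishes
  after a finite time, and whose force satisfies
  $\int\|\bg\|_{-1}^2\,\rd t\le C\eps$ and $\|\bg\|_{-1}\le\eps^{-C}$. Its
  duration and the radius of its support about the origin tend to zero with
  $\eps$.
\end{lem}

\begin{proof}
Use the stage units of index $n_\eps$, and count time from $t_{n_\eps}$. Here
$\eps<\eta_n<2\eps$, and $Z$ is comparable to $\eps^{-2M}$. The viscosity
becomes $\nu'=\nu\ell_n^{1/2}$, which is comparable to $\eps^{M+3/2}$. At time
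zero $\ubar=\curl\bPsi_0$, where
\[ \bPsi_0=\Big(\frac1r\int_0^ru_zr'\rd r'\Big)\be_\theta
   +\Big(\int_r^\infty u_\theta\,\rd r'\Big)\be_z . \]
This field is smooth and supported in $\Ccal$. It is bounded by $K$, together
with its derivatives of any fixed order with respect to $Z\partial_z$ and the
transverse variables. Choose $R_1\ge R$, a power of $1/\eps$ with exponent
independent of $M$, such that $\|\bPsi_0\|_2^2\le\eps R_1^2Z$. With
$\Delta_\perp=\Delta-\partial_z^2$, set
\[ \bPsi=\vartheta(r/R_1)\,\vartheta(\nu't/R_1^2)\,e^{\nu't\Delta_\perp}\bPsi_0,
   \qquad\bv=\curl\bPsi,\qquad P=-\int_r^\infty v_\theta^2\,\frac{\rd r'}{r'} . \]

In $(\partial_t-\nu'\Delta_\perp)\bPsi$ at least one derivative falls on a
cutoff. The energy identity for the heat equation therefore gives
\[ \int\|(\partial_t-\nu'\Delta_\perp)\bv\|_{-1}^2\,\rd t
   \le C\nu'R_1^{-2}\|\bPsi_0\|_2^2\le C\eps\nu'Z . \]
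The field $\bv$ is axisymmetric, with $v_r=-\partial_z\Psi_\theta$. Every term
of $\bv\cdot\nabla\bv+\nabla P-\nu'\partial_z^2\bv$ contains $v_r$ or a
derivative in $z$, so this expression is bounded by $K/Z$. By Lemma
\ref{lemcylinder}, the square of its $\|\cdot\|_{-1}$ norm is at most $K/Z$.
The integral of this over $0\le t\le2R_1^2/\nu'$ is at most
$K/(\nu'Z)\le K\eps^{2M-3}\nu'Z\le\eps\nu'Z$.

By \eqref{conversion}, the total force satisfies
$\int\|\bg\|_{-1}^2\,\rd t\le C\eps$ in the original units. The bound at a
fixed time holds because all the scales involved are powers of $\eps$. The
duration is $2R_1^2d^2/\nu$, and the support lies in
$\{r\le2R_1d,\ |z|\le2\Lambda\ell\}$, with $d\le\eps^{N+M}$.
\end{proof}

From now on $M$ is fixed. Let $\Ocal\Subset\Omega$ be any ball, and take its
center as the origin.

\begin{prop}\label{propfamily}
  There are $q>2$, $T^*>0$ and, for all small $\eps\ge0$, fields $\bv_\eps$ and
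  $\bg_\eps$ supported in $\Ocal\times[0,T^*]$, with $\bv_\eps$ bounded in
  $L^\infty(\RR;H)$ uniformly in $\eps$, which have the following properties.
  \begin{itemize}
  \item[(i)] For $t<T$, the pair $(\bv,\bg)=(\bv_0,\bg_0)$ is smooth and solves
    \eqref{nse}. It vanishes for $t\ge T$. We have $\bv\in L^2(\RR;V)$ and
    $\int\|\bg\|_{-1}^q\,\rd t<\infty$. As $t\uparrow T$, the support of
    $\bv(t)$ shrinks to the origin and $\|\bv(t)\|_2^2\to E_*$.
  \item[(ii)] For $\eps>0$, the pair $(\bv_\eps,\bg_\eps)$ is smooth and solves
    \eqref{nse} on $\RR$. As $\eps\to0$, we have $\bg_\eps\to\bg$ in
    $L^q(\RR;V')$ and $\sup_t\|\bv_\eps(t)-\bv(t)\|_{V'}\to0$.
  \item[(iii)] There are times $s_\eps$ with
    $\|\bv_\eps(s_\eps)\|_2^2=E_*/4$ such that
    $\bv_\eps(s_\eps)\rightharpoonup0$ as $\eps\to0$.
  \end{itemize}
\end{prop}

\begin{proof}
Join the velocities and pressures given by Proposition \ref{propstage} on
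successive stages. They match smoothly, since they equal $(\ubar,\bar p)$ near
each $t_n$. On the first stage multiply them by a cutoff in time which
vanishes near $t=0$. If $\eps>0$, continue after $t_{n_\eps}$ by Lemma
\ref{lemstop}. The velocity is continuous at this junction. We smooth it and
the pressure there by interpolating between the two pieces on a short time
interval. The force remains bounded as this interval shrinks, so the change in
its $L^q$ norm in time can be made as small as we wish. Call the result
$\bv_\eps$, and let $\bg_\eps$ be the force given by the equation. All
supports lie in $\Ocal$ if $\eta_0$ is small.

On the $n$-th stage, $n\ge1$, Proposition \ref{propstage} gives
$\|\bg_\eps\|_{-1}\le\eta_n^{-C_1}$, where $C_1$ depends on $M$ but not on $n$
or $\eps$. Together with \eqref{cost}, this shows that
\[ \int_{t_n}^{t_{n+1}}\big(\|\nabla\bv_\eps\|_2^2+\|\bg_\eps\|_{-1}^q\big)\rd t
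   \le C\eta_n^{1/7} \]
if $q-2>0$ is small enough. In the same way, the final piece contributes at
most $C\eps^{1/7}$ to $\int\|\bg_\eps\|_{-1}^q\,\rd t$. For $\eps=0$ the
numbers $\eta_n$ decrease geometrically, which gives the integrability in (i).
The limit of the energy follows from \eqref{energylimit}, since the cellular
flows have squared $L^2$ norm at most $K/L$.

The scales \eqref{scales} do not depend on $\eps$ while $\eta\ge2\eps$. We may
therefore take $(\bv_\eps,\bg_\eps)=(\bv,\bg)$ up to the last time
$t_n=:t_\eps'$ at which $\eta\ge2\eps$. After $t'_\eps$ we have
$\eta\le4\eps$, and $\bv_\eps$ has $O(\log(1/\eps))$ further stages. Hence
\[ \int\|\bg_\eps-\bg\|_{-1}^q\,\rd t\le C\eps^{1/7}\log(1/\eps). \]
The energy equation for smooth solutions now bounds $\bv_\eps$ in $H$
uniformly. After $t_\eps'$, both $\bv_\eps$ and $\bv$ are supported in a ball
whose radius tends to zero with $\eps$. They are thus uniformly small in
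$L^{6/5}$, and so in $V'$. This proves (ii). Finally, $\|\bv_\eps(t)\|_2^2$
passes continuously from $E_*+o(1)$ to $0$ after $t_\eps'$, which gives (iii).
\end{proof}

\begin{thm}\label{thmjump}
  Let $\nu>0$, and let $\Ocal\Subset\Omega$ be a ball with center $\bx_0$.
  There are $q>2$, $T>0$, a force $\bg\in L^q(\RR;V')$ and a Leray-Hopf weak
  solution $\bv$ on $\RR$, both supported in $\Ocal\times[0,T]$ and smooth for
  $t\ne T$, such that $\bv(T)=0$ and
  \[ |\bv(\bx,t)|^2\,\rd\bx\rightharpoonup E_*\delta_{\bx_0}
     \qquad\text{as }t\uparrow T,\qquad E_*>0 . \]
  In particular $\bv$ is not continuous in $H$, and the energy equation fails:
  for $t'<T\le t$,
  \[ \frac12\|\bv(t)\|_2^2+\nu\int_{t'}^t\|\bv\|_V^2\,\rd s
     =\frac12\|\bv(t')\|_2^2+\int_{t'}^t\langle\bg,\bv\rangle\,\rd s
      -\frac{E_*}2 . \]
\end{thm}

\begin{proof}
Take $(\bv,\bg)$ from Proposition \ref{propfamily}(i). Since $\bv(t)$ is
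bounded in $H$ and its support shrinks to a point, $\bv(t)\rightharpoonup0$ as
$t\uparrow T$. So $\bv\in C(\RR;H_\rw)$, and \eqref{nse} holds across $T$ in
the sense of distributions. The energy equation holds on $(-\infty,T)$ and on
$(T,\infty)$, and both $\|\bv\|_V^2$ and $\langle\bg,\bv\rangle$ are
integrable. Letting $t\uparrow T$ gives the stated identity, and with it
\eqref{energyinequality}.
\end{proof}

We can now show that Theorem \ref{thmLp} is false for $p=2$, and hence for
all $p\ge2$.

\begin{thm}\label{thmnoattraction}
  For every $\nu>0$ there is a normal force $\bbf$, smooth in $(\bx,t)$ and
  bounded in $L^q(t,t+1;V')$ uniformly in $t$ for some $q>2$, with the
  following properties. The set $\Acal_\rw$ is a closed curve in $H_\rw$ which
  consists of smooth compactly supported fields and is not compact in $H$.
  Every weak solution $\bu$ on $[0,\infty)$ satisfies
  \[ \omega_\rw(\bu)=\Acal_\rw\qquad\text{and}\qquad
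     \limsup_{t\to\infty}\dist_H(\bu(t),\Acal_\rw)\ge\tfrac12E_*^{1/2}. \]
\end{thm}

\begin{proof}
Take positive numbers $\eps_j\to0$ and times $T_j>0$ with
$T_{j+1}\ge T_j+T^*+1$. Set
\[ \bbf(t)=\sum_j\bg_{\eps_j}(t-T_j),\qquad
   \bu_*(t)=\sum_j\bv_{\eps_j}(t-T_j). \]
By Proposition \ref{propfamily}(ii), $\bbf$ has the stated regularity and
$\bu_*$ is a smooth solution. Each $\int\|\nabla\bv_{\eps_j}\|_\infty\rd t$ is
finite, so we can make the $T_j$ increase so fast that
$\int_0^t\|\nabla\bu_*\|_\infty\,\rd s\le\nu\lambda_1t/2$ for all $t\ge0$.

Let $\bu$ be any weak solution on $[0,\infty)$. The usual weak-strong
comparison gives, in the sense of distributions,
\[ \frac{\rd}{\rd t}\|\bu-\bu_*\|_2^2
   \le2\big(\|\nabla\bu_*\|_\infty-\nu\lambda_1\big)\|\bu-\bu_*\|_2^2 . \]
Hence $\|\bu(t)-\bu_*(t)\|_2^2\le e^{-\nu\lambda_1t}\|\bu(0)\|_2^2$. Using
Proposition \ref{propfamily}(ii) again, we conclude that
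\[ \Acal_\rw=\omega_\rw(\bu)=\omega_\rw(\bu_*)=\{\bv(t);\ 0\le t\le T\}. \]
This is a closed curve, since $\bv(0)=\bv(T)=0$. It is not compact in $H$,
because $\bv(t)\rightharpoonup0$ while $\|\bv(t)\|_2^2\to E_*$ as
$t\uparrow T$.

Let $\bw_j=\bu_*(T_j+s_{\eps_j})$, so that $\bw_j\rightharpoonup0$ and
$\|\bw_j\|_2=\frac12E_*^{1/2}$. Let $\sigma_j\in[0,T]$ be arbitrary. Every
subsequence has a further subsequence of one of two kinds. In the first,
$\sigma_j\uparrow T$ with $\sigma_j<T$. Then
$\|\bv(\sigma_j)\|_2\to E_*^{1/2}$, and so
$\liminf\|\bw_j-\bv(\sigma_j)\|_2\ge\frac12E_*^{1/2}$. In the second,
$\bv(\sigma_j)$ converges in $H$ to some $\bv_*$, and
$\|\bw_j-\bv(\sigma_j)\|_2^2\to E_*/4+\|\bv_*\|_2^2$. Therefore
$\liminf_j\dist_H(\bw_j,\Acal_\rw)\ge\frac12E_*^{1/2}$. The same holds for
$\bu(T_j+s_{\eps_j})$, since $\bu-\bu_*\to0$ in $H$.
\end{proof}

Our last result shows that, for every steady force, strong compactness can be
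destroyed by a small periodic perturbation. The device of clearing a small
ball in which to place a rescaled singular solution is taken from
\cite{caochinie}.

\begin{thm}\label{thmperiodic}
  Let $\bbf_0\in V'$, $\Theta>0$ and $\eps>0$. There is a $\Theta$-periodic
  force $\bbf\in L^q_{\rm loc}(\RR;V')$, $q>2$, with
  $\|\bbf-\bbf_0\|_{L^2(0,\Theta;V')}<\eps$, which has a $\Theta$-periodic weak
  solution $\bu$ that is not continuous in $H$. Neither $\omega_\rw(\bu)$ nor
  any set containing it is compact in $H$.
\end{thm}

\begin{proof}
Let $\bu_s\in V$ be a steady solution for $\bbf_0$ \cite{temam}, and let
$B_\varrho$ be the ball of radius $\varrho$ about the origin. Correct the
divergence of $\vartheta(|\bx|/\varrho)\bu_s$ by the Bogovski\u{\i} operator on
$B_{2\varrho}\setminus\overline{B_\varrho}$. This operator is a right inverse
of the divergence, bounded from the mean-zero functions in $L^2$ to $H_0^1$,
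with a gradient bound independent of $\varrho$ \cite[Section III.3]{galdi}. We
obtain $\bphi\in V$, equal to $\bu_s$ on $B_\varrho$, with
\[ \|\bphi\|_V\le C\|\nabla\bu_s\|_{L^2(B_{2\varrho})}
   +C\|\bu_s\|_{L^6(B_{2\varrho})}\longrightarrow0
   \qquad\text{as }\varrho\to0 . \]
Fix $\zeta\in C_c^\infty(0,\Theta)$ equal to $1$ near $\Theta/2$. The field
$\bu_1=\bu_s-\zeta(t)\bphi$ is smooth in time with values in $V$. It solves
\eqref{nse}, and satisfies the energy equation, with a force $\bbf_1$. For
$\varrho$ small, $\|\bbf_1-\bbf_0\|_{L^2(0,\Theta;V')}<\eps/2$.

Now rescale the solution of Proposition \ref{propfamily}(i):
\[ \bu_2=\lambda\bv\big(\lambda\bx,\lambda^2(t-\Theta/2)\big),\qquad
   \bbf_2=\lambda^3\bg\big(\lambda\bx,\lambda^2(t-\Theta/2)\big). \]
Then $\int\|\bbf_2\|_{-1}^2\,\rd t=\lambda^{-1}\int\|\bg\|_{-1}^2\,\rd t$. For
$\lambda$ large, $\|\bbf_2\|_{L^2(0,\Theta;V')}<\eps/2$, and both $\bu_2$ and
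$\bbf_2$ are supported in an open set on which $\bu_1$ vanishes. All cross
terms in the equation and in the energy balance are then zero. So
$\bu=\bu_1+\bu_2$ is a weak solution with force $\bbf=\bbf_1+\bbf_2$. The pair
equals $(\bu_s,\bbf_0)$ near $t=0$ and $t=\Theta$, and we extend it
periodically. The set $\omega_\rw(\bu)$ is the whole orbit of $\bu$. If it
were contained in a compact subset of $H$, the weakly continuous function
$\bu$ would be strongly continuous, which it is not.
\end{proof}

\end{document}
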